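\documentclass[12pt,fleqn]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.7cm]{geometry}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem*{rmk}{Remark}

\newcommand{\Lie}{\mathrm{Lie}}
\newcommand{\vp}{\varphi}

\begin{document}
\title{Second order deformations of non semisimple Poisson pencils: a short proof of the classification}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Della Vedova, Lorenzoni and Savoldi classified the second order deformations of the non semisimple Poisson pencils attached to two-dimensional Balinski\v{\i}-Novikov algebras. We give a proof which treats these algebras together and can be checked by hand. Evaluating bivectors on a family of commuting Hamiltonians turns the deformation equation into five relations in the exterior algebra of a three-dimensional space. The first relation singles out the two exceptional cases, in which four functional parameters occur. In the remaining cases the deformations correspond to the conservation laws of the affinor of the pencil.
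\end{abstract}

\tableofcontents

\section{Introduction}

Many integrable PDEs are bi-Hamiltonian with respect to a dispersive deformation of a Poisson pencil of hydrodynamic type $\omega_\lambda=\omega_2-\lambda\omega_1$. Dubrovin and Zhang \cite{DZ} proposed to classify such deformations,
\begin{equation}\label{pencil}
\Pi_\lambda=\omega_2-\lambda\omega_1+\sum_{k\ge1}\epsilon^k\,(P_{2,k}-\lambda P_{1,k}),
\end{equation}
up to Miura transformations
\begin{equation}\label{Miura}
u^i\mapsto u^i+\sum_{k\ge1}\epsilon^kG^i_k(u,u_x,\dots).
\end{equation}
Here $P_{j,k}$ is a local bivector of degree $k+1$ and $G^i_k$ is a differential polynomial of degree $k$, the degree being the number of $x$-derivatives.

Let $g_1,g_2$ be the contravariant metrics of $\omega_1,\omega_2$. When the affinor $L=g_2g_1^{-1}$ has distinct non constant eigenvalues, the problem is solved:
\begin{itemize}
\item deformations are classified by $n$ functions of one variable, the central invariants, and their $\epsilon^2$-terms are generated by Hamiltonians with logarithmic densities \cite{LZ,DLZ};
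\item every deformation is quasi-trivial, that is, it can be removed by a transformation rational in the derivatives \cite{DLZ};
\item every choice of central invariants occurs \cite{CPS}.
\end{itemize}

The non semisimple case was taken up by Della Vedova, Lorenzoni and Savoldi \cite{DLS}. Their main theorem describes the second order deformations of the two-component pencils which come from Balinski\v{\i}-Novikov algebras and whose affinor is a Jordan block. They also constructed deformations by lifting semisimple ones, a procedure recently extended in \cite{CMS}. The only proof of their theorem that we know is the original one. It solves the Schouten bracket equations for the ten coefficients of a vector field, separately for each algebra. The solutions are listed in \cite[Appendix A]{DLS}, but the equations and their integration are not displayed.

In this paper we prove the theorem without expanding a Schouten bracket of bivectors. There are two ingredients.

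\medskip\noindent
\emph{A family of test Hamiltonians.} The functionals $\int(f(u^1)+\vp(u^1)u^2)\,dx$ commute for both brackets, and they are numerous enough to detect any bivector. On them, the equation $\Lie_X\omega_2=\Lie_Y\omega_1$ is given by a single first variation formula. The unknown $Y$ can then be eliminated algebraically.

\medskip\noindent
\emph{Conservation laws of the affinor.} The logarithmic Hamiltonians of \cite{DLS} can all be written as $\int\psi_x\log u^1_x\,dx$, where the one-form $L^Td\psi$ is closed. This gives one formula for the deformations in all the non exceptional cases.

\medskip
The statement and the normal forms are those of \cite{DLS}, and logarithmic Hamiltonians go back to \cite{LZ}. The passage to an equation for a pair $(X,Y)$ is used in \cite{DLZ}. Studying a perturbation through a commuting family of hydrodynamic Hamiltonians is an idea familiar from \cite{D}, and our variables $z,\dot z$ below are those of the classical hodograph transformation. For conservation laws of Nijenhuis operators see \cite{BKM}. Apart from the fact that the operators considered form Poisson pencils, the only result we quote is the vanishing of the Poisson cohomology of a single bracket, which is also the starting point of \cite{DLS}.

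\section{Linear Poisson pencils of hydrodynamic type}

\subsection{The bi-Hamiltonian structures}

We write $(u,v)=(u^1,u^2)$, and subscripts $u,v$ denote partial derivatives. A Balinski\v{\i}-Novikov algebra with an invariant symmetric form defines a Poisson pencil \cite{BN,SS}. The pencils studied in \cite{DLS} are all of the form
\[
\omega_1=\begin{pmatrix}0&\eta^{12}\\ \eta^{12}&\eta^{22}\end{pmatrix}\partial_x,\qquad
\omega_2=\begin{pmatrix}0&su\\ su&2(av+cu)\end{pmatrix}\partial_x+
\begin{pmatrix}0&au_x\\ bu_x&av_x+cu_x\end{pmatrix},
\]
with $\eta^{12}\ne0$ and $s=a+b\neq0$. With the names of \cite{BM}, the constants are the following.
\begin{center}
\begin{tabular}{lccc}
\hline
Type & $a$ & $b$ & $c$\\ \hline
T3 & $0$ & $-1$ & $0$\\
N5 & $1$ & $0$ & $1$\\
N3 ($\kappa=1$), N4 ($\kappa=0$), N6 ($\kappa\ne0,\pm1$) & $1$ & $\kappa$ & $0$\\ \hline
\end{tabular}
\end{center}
Put
\[
\mu=\frac{\eta^{22}}{\eta^{12}},\qquad \nu=2a+b,\qquad w=2(av+cu)-s\mu u,\qquad\text{so that}\quad
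L=\frac1{\eta^{12}}\begin{pmatrix}su&0\\ w&su\end{pmatrix}.
\]
We work with smooth functions on a small rectangle of the $(u,v)$-plane on which $g_2$ is non degenerate and $L$ is a Jordan block, that is, $uw\neq0$. For T3 this requires $\eta^{22}\ne0$; the case $\eta^{22}=0$ is settled in a remark in Section \ref{sec:generic}. Non integer powers are taken on a fixed branch, and constant phases are absorbed in the arbitrary functions.

There are two \emph{exceptional} cases: N4, where $b=c=0$, and N6 with $\kappa=-2$, where $\nu=0$. We call the other cases \emph{generic}.

\subsection{Classification results}

A \emph{second order deformation} is a pencil \eqref{pencil} which satisfies the Jacobi identity modulo $\epsilon^3$ for every $\lambda$.

\begin{thm}[\cite{DLS}]\label{main}
Every second order deformation of $\omega_\lambda$ is Miura equivalent to
\begin{equation}\label{normal}
\Pi_\lambda=\omega_2-\lambda\omega_1+\epsilon^2\,\Lie_X\omega_2+\mathcal O(\epsilon^3),
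\end{equation}
where $X$ is the following vector field, depending on functions $F_i=F_i(u)$.

\smallskip\noindent
{\rm(i)} In the generic cases $X=\omega_2\delta H-\omega_1\delta K$, with
\[
H=\int\sum_{i,j}h_{ij}u^i_x\log u^j_x\,dx,\qquad K=\int\sum_{i,j}k_{ij}u^i_x\log u^j_x\,dx,\qquad (k_{ij})=L^T(h_{ij}).
\]
Here $h_{12}=h_{22}=0$, $h_{11}=\psi_u$, $h_{21}=\psi_v$, and
\begin{align*}
&\text{\rm T3:}&\psi&=\frac{\eta^{22}u}{3\eta^{12}}\exp\Big(-\frac{\eta^{12}v}{\eta^{22}u}\Big)F_2-\int F_1\,du,\\
&\text{\rm N5:}&\psi&=\frac{(\eta^{12}w)^{1/2}}{3\eta^{12}}F_2+\frac1{2\eta^{12}}\int F_1\,du,\\
&\text{\rm N3, N6:}&\psi&=\frac{(\eta^{12}w)^{(\kappa+1)/2}}{3(\kappa+1)^2\eta^{12}}F_2+\frac1{\eta^{12}\kappa(\kappa+2)}\int F_1\,du.
\end{align*}
{\rm(ii)} In the case N4, with $\theta=(\eta^{22}u-2\eta^{12}v)^{-1}$ and $\beta=\theta^{1/2}F_4-F_2'/\eta^{12}$,
\[
X^1=(\theta F_2v_x)_x+\theta F_1u_x^2,\qquad X^2=(\beta v_x)_x+\theta F_3u_x^2.
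\]
{\rm(iii)} In the case N6, $\kappa=-2$, with $\theta=(2\eta^{12}v+\eta^{22}u)^{-1}$ and $\beta=\theta^{3/2}F_4-(\theta^2F_2)_u/\eta^{12}$,
\begin{align*}
X^1&=\theta^3F_2v_{xx}-4\eta^{12}\theta^4F_2v_x^2+\big(2\eta^{12}\theta^{5/2}F_4-(\theta^3F_2)_u\big)u_xv_x+\theta(2\eta^{22}\beta+F_1)u_x^2,\\
X^2&=(\beta v_x)_x+F_3u_x^2.
\end{align*}
Every choice of the functions $F_i$ gives a second order deformation, and different choices give inequivalent ones.
\end{thm}

The proof is given in Section \ref{sec:comp}, after the preliminaries of Section \ref{sec:test}.

\begin{coro}[\cite{DLS}]
In the generic cases every second order deformation is quasi-trivial.
\end{coro}

\begin{proof}
We have $\Lie_X\omega_2=-\Lie_{\omega_1\delta K}\omega_2$. The field $\omega_1\delta K$ is rational in the derivatives and preserves $\omega_1$, so its flow removes the $\epsilon^2$-term of \eqref{normal}.
\end{proof}

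\begin{rmk}
Expanding the derivatives in (i)--(iii) gives the coefficients listed in \cite[Theorem 1]{DLS}. In the arXiv version of that theorem the field in (i) is printed as $\omega_1\delta H-\omega_2\delta K$, which is not polynomial in general. This makes no difference to the family of pencils \eqref{normal}. We check this in Section \ref{sec:generic}, so that both versions are proved.
\end{rmk}

\section{Commuting Hamiltonians}\label{sec:test}

Dividing $\omega_1$ by $\eta^{12}$ only rescales $\lambda$, and it changes neither $w$ nor $\omega_1\delta K$. From now on we therefore take $\eta^{12}=1$, $\eta^{22}=\mu$. As usual, $\int h\,dx$ is the class of $h$ modulo total derivatives.

\subsection{A separating family}

For $\Phi=f(u)+\vp(u)v$ let $I_\Phi=\int\Phi\,dx$, and set
\[
p=\Phi_u,\qquad m=\Phi_{uu}+\mu\vp',\qquad n=bp+c\vp+w\vp'.
\]
With $\gamma=3c-(b+s)\mu$ we have
\begin{equation}\label{rules}
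p_v=\vp',\quad m_v=\vp'',\quad n_v=\nu\vp',\quad p_u=m-\mu\vp',\quad n_u=bm+w\vp''+\gamma\vp'.
\end{equation}
Applying $\omega_j$ to $\delta I_\Phi=(p,\vp)$, we see that both Hamiltonian flows of $I_\Phi$ have the form
\begin{equation}\label{flow}
u_t=V(u)u_x,\qquad v_t=V(u)v_x+Mu_x,\qquad V'=M_v.
\end{equation}
For $\omega_1$ we get $V=\vp'$ and $M=M_1:=m$. For $\omega_2$ we get $V=su\vp'+a\vp$ and $M=M_2:=su\,m+n$. Let $\partial_M$ be the derivative along \eqref{flow}. For a function $h(u,v)$, integration by parts gives
\begin{equation}\label{var0}
\partial_M\int h\,dx=\int(Mh_v-M_vh)\,u_x\,dx.
\end{equation}

\begin{lem}\label{sep}
{\rm(a)} For any vector field $X$ and $j=1,2$,
\[
(\Lie_X\omega_j)(I_\Phi,I_\Psi)=\partial_{M_j(\Phi)}X(I_\Psi)-\partial_{M_j(\Psi)}X(I_\Phi).
\]
{\rm(b)} A homogeneous bivector $Q$ of degree at least $2$ which vanishes on all pairs $(I_\Phi,I_\Psi)$ is zero.
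\end{lem}

\begin{proof}
(a) If $h$ is affine in $v$, then $Mh_v-M_vh$ depends on $u$ only, so \eqref{var0} vanishes. Hence $\{I_\Phi,I_\Psi\}_j=0$. The formula now follows from
\[
(\Lie_X\omega)(F,G)=X\{F,G\}-\{XF,G\}-\{F,XG\}.
\]

(b) By assumption $\delta I_\Phi\cdot Q\,\delta I_\Psi=\partial_x\Theta$, with $\Theta$ homogeneous of positive degree. Take an arc on which $u_x>0$, and let $f',\vp$ have compact support inside the range of $u$ on this arc. Outside the support $\partial_x\Theta=0$, hence $\Theta=0$. So $\delta I_\Phi\cdot Q\,\delta I_\Psi$ has zero integral along the arc. Since $u$ is a coordinate on the arc, $\delta I_\Phi=(f'+\vp'v,\vp)$ is an arbitrary compactly supported covector along it, and $\delta I_\Psi$ is an arbitrary covector. Thus the coefficients of $Q$ vanish for $u_x>0$. Being polynomial in the derivatives, they vanish identically.
\end{proof}

We regard $p,\vp,\vp',m,\vp'',m_u$ as linear forms in the jet of $(f,\vp)$. They are linearly independent at every point $(u,v)$. For two such forms we write
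\[
(\xi\wedge\zeta)(\Phi,\Psi)=\xi(\Phi)\zeta(\Psi)-\xi(\Psi)\zeta(\Phi).
\]
Let $W$ be the span of $p,\vp,\vp'$ over the functions of $(u,v)$. It is closed under $\partial_v$, and it contains the nowhere vanishing form $n$.

\subsection{The first variation}

Put $z=v_x/u_x$, and let a dot denote $u_x^{-1}\partial_x$. Thus $\dot h=h_u+zh_v$ for a function $h(u,v)$.

\begin{lem}\label{var}
{\rm(a)} For functions $\xi_1,\xi_2$ of $(u,v)$,
\[
\partial_M\int(\xi_1u_x+\xi_2v_x)\,dx=\int M(\xi_{1v}-\xi_{2u})\,u_x^2\,dx.
\]
{\rm(b)} For $S=S_0+S_1z+S_2z^2$, with coefficients depending on $(u,v)$, we have $\partial_M\int Su_x^2\,dx=\frac12\int\langle M,S\rangle u_x^3\,dx$, where
\begin{align}
\langle M,S\rangle&=2(MS)_v+\dot MS_z-M(S_z)^{\textstyle\cdot}\label{bracket}\\
&=-2MS_2\,\dot z+4M_vS_2\,z^2+(3M_vS_1+MS_{1v}+2M_uS_2-2MS_{2u})\,z\notag\\
&\quad+2(MS_0)_v+M_uS_1-MS_{1u}.\notag
\end{align}
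{\rm(c)} If $k\ge2$ and the differential polynomial $N(u,v,z,\dot z)\,u_x^k$ is a total derivative, then $N=0$.
\end{lem}

\begin{proof}
(a) The variation is $\int(\xi_{1v}-\xi_{2u})(v_tu_x-u_tv_x)\,dx$, and $v_tu_x-u_tv_x=Mu_x^2$.

(b) The derivation $\partial_M-V\partial_x$ sends $u,v,u_x,z$ to $0$, $Mu_x$, $M_vu_x^2$, $(Mu_x)_x/u_x$. Therefore
\[
\partial_M(Su_x^2)=V(Su_x^2)_x+(2M_vS+MS_v+\dot MS_z)u_x^3+\tfrac12MS_z(u_x^2)_x.
\]
Integrate the first and the last term by parts.

(c) A primitive has order at most one and degree $k-1$, so it is $\Theta(u,v,z)u_x^{k-1}$. Its derivative is $(k-1)\Theta u_x^{k-2}u_{xx}+\dot\Theta u_x^k$. The variables $u,v,u_x,z,u_{xx},\dot z$ are independent, so $\Theta=0$.
\end{proof}

When $M$ and $S$ are linear forms in $\Phi$, we read the products in \eqref{bracket} as wedge products.

\section{Computations of deformations}\label{sec:comp}

We use the following theorem of Getzler \cite{G}; see also \cite{DMS,DZ}. \emph{Let $\omega$ be a non degenerate Poisson bivector of hydrodynamic type on a ball, and let $k\ge1$. A bivector $Q$ of degree $k+1$ with $[\omega,Q]=0$ equals $\Lie_X\omega$ for a vector field $X$ of degree $k$. A vector field of degree $k$ which preserves $\omega$ equals $\omega\,\delta H$, where $H$ has a polynomial density of degree $k-1$.}

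Call a vector field $X$ of degree $k$ a \emph{cocycle} if $[\omega_1,\Lie_X\omega_2]=0$. By this theorem, an equivalent condition is
\begin{equation}\label{XY}
\Lie_X\omega_2=\Lie_Y\omega_1\quad\text{for some $Y$ of degree $k$.}
\end{equation}
Call $X$ \emph{trivial} if $X=\omega_1\delta H+\omega_2\delta K$ with polynomial densities. Trivial fields are cocycles, because compatibility gives $\Lie_{\omega_1\delta H}\omega_2=-\Lie_{\omega_2\delta H}\omega_1$.

\subsection{First order deformations}

Getzler's theorem, applied to $\omega_1$ at orders $\epsilon$ and $\epsilon^2$, reduces a second order deformation to $\omega_\lambda+\epsilon Q_1+\epsilon^2Q_2$ with $Q_1,Q_2$ independent of $\lambda$. Then $[\omega_1,Q_1]=[\omega_2,Q_1]=0$, so $Q_1=\Lie_X\omega_2$ for a cocycle $X$ of degree $1$.

Write $X(I_\Phi)=\int(\xi_1u_x+\xi_2v_x)\,dx$, and consider the linear form $\Omega_X=\xi_{1v}-\xi_{2u}$. By Lemmas \ref{sep} and \ref{var}, the bivector $\Lie_X\omega_j$ is faithfully represented by $M_j\wedge\Omega_X$. So \eqref{XY} reads
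\[
(su\,m+n)\wedge\Omega_X=m\wedge\Omega_Y.
\]
Multiplying by $m$, we see that $\Omega_X$ is a combination of $m$ and $n$. Hence $M_2\wedge\Omega_X=C\,m\wedge n$ for a function $C(u,v)$.

Now take $Z=\omega_1\delta\int h\,dx$ with $h_{vv}=C$. By \eqref{var0}, $Z(I_\Phi)=\int(m_vh-mh_v)u_x\,dx$. Thus $\Omega_Z=-h_{vv}m$ and $M_2\wedge\Omega_Z=C\,m\wedge n$, which means that $Q_1=\Lie_Z\omega_2$. The flow of $Z$ preserves $\omega_1$ and removes $Q_1$.

\subsection{Second order deformations}

Once $Q_1=0$, the Jacobi identity says that $[\omega_1,Q_2]=[\omega_2,Q_2]=0$. So the deformation has the form \eqref{normal} with $X$ a cocycle of degree $2$, and every such cocycle gives a deformation.

Two cocycles give equivalent deformations exactly when their difference is trivial. Indeed, modulo $\epsilon^3$ a transformation \eqref{Miura} is a product of flows $\exp(\epsilon^2Z_2)\exp(\epsilon Z_1)$. If it relates two pencils \eqref{normal}, then $Z_1$ preserves $\omega_1$ and $\omega_2$, so its flow has no effect modulo $\epsilon^3$. Next, $Z_2$ preserves $\omega_1$, and the two cocycles differ by $\pm Z_2$ plus a field preserving $\omega_2$. Both summands are Hamiltonian by Getzler's theorem. The converse is clear. It remains to find the cocycles of degree $2$ modulo trivial fields.

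A vector field of degree $2$ can be written uniquely as
\[
X^1=(\alpha_1u_x+\alpha_2v_x)_x+Au_x^2,\qquad X^2=(\beta_1u_x+\beta_2v_x)_x+Bu_x^2,
\]
where $A,B$ are polynomials of degree at most $2$ in $z$. Integration by parts gives $X(I_\Phi)=\int Su_x^2\,dx$, with
\begin{equation}\label{symbol}
S=Ap+B\vp-(\alpha_1+\alpha_2z)(m-\mu\vp'+z\vp')-(\beta_1+\beta_2z)\vp'.
\end{equation}
We call $S=S_0+S_1z+S_2z^2$ the \emph{symbol} of $X$. It determines $X$. The symbols are precisely the expressions in which $S_0$ is in the span of $W$ and $m$,
\[
S_2\in W,\qquad S_1=qm+\Lambda,\qquad \Lambda=l_1p+l_2\vp+l_3\vp'\in W,
\]
and $q$ is the coefficient of $\vp'$ in $S_2$.

By Lemma \ref{var}(a), a field $\omega_j\delta H$ with $H$ of degree $1$ has symbol $RM_j$, where $R(u,v)$ is arbitrary. Therefore
\begin{equation}\label{trivial}
X\text{ is trivial}\iff S=R_1m+R_2n\ \text{ for some functions }R_1,R_2\text{ of }(u,v).
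\end{equation}
In particular $q$ and $l_3$ depend only on the class of $X$, and we may always assume that $S_0\in W$. Finally, by \eqref{rules} we can write
\[
\Lambda_u=l_1m+l_3\vp''+\Lambda^\flat,\qquad \Lambda^\flat\in W.
\]

\begin{prop}\label{system}
A field with $S_0\in W$ is a cocycle if and only if $S_2=\tau n$ for a function $\tau$, so that $q=w\tau$, and
\begin{align}
&\nu\tau\,\vp'\wedge n=0,\label{E1}\\
&q_vn+2\nu q\vp'=2(b+s)\tau n,\label{E2}\\
&n\wedge\Lambda_v+3\nu\,\vp'\wedge\Lambda+4\gamma\tau\,\vp'\wedge n=0,\label{E3}\\
&w\Lambda_v-3b\Lambda+\nu l_3\vp'+(l_{3v}-l_1-2q_u)n=0,\label{E4}\\
&2(n\wedge S_0)_v+\gamma\,\vp'\wedge\Lambda-n\wedge\Lambda^\flat=0.\label{E5}
\end{align}
\end{prop}

\begin{proof}
By Lemmas \ref{sep} and \ref{var}, equation \eqref{XY} is equivalent to $\langle su\,m+n,S\rangle=\langle m,S_Y\rangle$, where $S_Y$ is the symbol of $Y$. By \eqref{bracket}, $\langle su\,m,S\rangle=\langle m,su\,S\rangle+2s\,m\wedge S_z$. Putting $T=S_Y-su\,S$, we find that $X$ is a cocycle if and only if
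\[
\langle n,S\rangle+2s\,m\wedge S_z=\langle m,T\rangle
\]
for some symbol $T$. We may assume $T_0\in W$, since $\langle m,Rm\rangle=0$. We now compare coefficients, using \eqref{bracket} and \eqref{rules}.

\smallskip\noindent
\emph{Coefficient of $\dot z$.} We get $n\wedge S_2=m\wedge T_2$. As $n,S_2,T_2$ lie in $W$ and $m$ does not, this means that $T_2=0$ and $S_2=\tau n$. It follows that $T_1\in W$.

\smallskip\noindent
\emph{Coefficient of $z^2$.} This is \eqref{E1}.

\smallskip\noindent
\emph{Coefficient of $z$.} We get
\[
3\nu\,\vp'\wedge(qm+\Lambda)+n\wedge(q_vm+q\vp''+\Lambda_v)+4\tau(n_u+sm)\wedge n=3\vp''\wedge T_1+m\wedge T_{1v}.
\]
The component in $\vp''\wedge W$ gives $T_1=qn$. The component in $m\wedge W$ is then
\[
-3\nu q\vp'-q_vn+4(b+s)\tau n=(qn)_v,
\]
which is \eqref{E2}. The component in $W\wedge W$ is \eqref{E3}.

\smallskip\noindent
\emph{Constant term.} We get
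\[
2(n\wedge S_0)_v+(n_u+2sm)\wedge S_1-n\wedge S_{1u}=2(m\wedge T_0)_v+m_u\wedge T_1-m\wedge T_{1u}.
\]
Substitute $S_1=qm+\Lambda$ and $T_1=qn$. The terms $q\,m_u\wedge n$ and $q\,m\wedge n_u$ cancel, leaving
\[
2(n\wedge S_0)_v+2q_u\,m\wedge n+(n_u+2sm)\wedge\Lambda-n\wedge\Lambda_u=2\vp''\wedge T_0+2m\wedge T_{0v}.
\]
The component in $\vp''\wedge W$ gives $2T_0=w\Lambda+l_3n$. The component in $m\wedge W$ is then
\[
(2q_u+l_1)n+(b+2s)\Lambda=(w\Lambda+l_3n)_v,
\]
which is \eqref{E4} because $w_v=2a$. The component in $W\wedge W$ is \eqref{E5}.

Conversely, if the conditions hold, then $T=qnz+\frac12(w\Lambda+l_3n)$ is a symbol and satisfies all these equations.
\end{proof}

\begin{coro}\label{steps}
For a cocycle with $q=0$ we have
\begin{equation}\label{ode}
w\,l_{3v}=(b-a)\,l_3.
\end{equation}
A field with $q=l_3=0$ and $S_0\in W$ is a cocycle if and only if $S=S_0$ and $(n\wedge S_0)_v=0$.
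\end{coro}

\begin{proof}
For a cocycle with $q=0$ we have $\tau=0$. The coefficient of $\vp'$ in $\Lambda_v$ is $l_{3v}+l_1$. So the coefficient of $\vp'$ in \eqref{E4} is $2wl_{3v}+(\nu-3b)l_3$, which gives \eqref{ode}.

If also $l_3=0$, then \eqref{E4} reads $w\Lambda_v=3b\Lambda+l_1n$, and \eqref{E3} becomes $(bn+\nu w\vp')\wedge\Lambda=0$. Here $\Lambda=l_1p+l_2\vp$, so the part containing $\vp'$ is $2sw\,\vp'\wedge\Lambda$. Hence $\Lambda=0$. For $\tau=0$ and $\Lambda=0$ the system of Proposition \ref{system} reduces to $(n\wedge S_0)_v=0$.
\end{proof}

In each case we now subtract explicit cocycles, so as to remove first $q$, then $l_3$, and finally $S_0$.

\subsubsection{The cases T3, N3, N5 and N6 with $\kappa\ne0,-1,-2$}\label{sec:generic}

The one-form $L^Td\psi=(su\psi_u+w\psi_v)\,du+su\psi_v\,dv$ is closed if and only if
\begin{equation}\label{cons}
(w\psi_v)_v=s\psi_v,\qquad\text{that is,}\qquad w\psi_{vv}=(b-a)\psi_v.
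\end{equation}
This is a linear first order ODE for $\psi_v$, the same as \eqref{ode}. Its solutions are the multiples, by functions of $u$, of $\exp(-v/(\mu u))$ if $a=0$ and of $w^{(b-1)/2}$ if $a=1$. So the functions $\psi$ in Theorem \ref{main}(i) are exactly the solutions of \eqref{cons}, and $d\psi$ corresponds bijectively to $(F_1,F_2)$. Writing $d\chi=L^Td\psi$, the Hamiltonians of the theorem are
\[
H=\int\psi_x\log u_x\,dx,\qquad K=\int\chi_x\log u_x\,dx.
\]

\begin{lem}\label{Xpsi}
The field $X_\psi=\omega_2\delta H-\omega_1\delta K$ equals
\[
X_\psi=\big(b\psi_vu_{xx},\ c\psi_vu_{xx}+(\nu\psi+w\psi_v)_{xx}\big).
\]
It is a cocycle with $q=0$ and $l_3=-3s\psi_v$. If $\psi_v=0$, its symbol is $-\nu\psi_u\vp'$.
\end{lem}

\begin{proof}
Put $r=u_{xx}/u_x$. Then $\zeta:=\delta H=-\big(r\psi_u+(\dot\psi)_x,\ r\psi_v\big)$, and $u_x\zeta_1+v_x\zeta_2=-\psi_{xx}$. The same formula for $\delta K$, together with $\dot\chi=su\dot\psi+w\psi_v$, gives
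\[
\delta K=L^T\zeta-\big((s\psi+w\psi_v)_x,\ 0\big).
\]
Since $g_1L^T=g_2$, the derivatives of $\zeta$ cancel in
\[
\omega_2\zeta-\omega_1(L^T\zeta)=-\big(bu_x\zeta_2,\ a(u_x\zeta_1+v_x\zeta_2)+cu_x\zeta_2\big).
\]
The formula for $X_\psi$ follows.

For $u_x>0$ we have $\Lie_{X_\psi}\omega_2=\Lie_{\omega_2\delta K}\omega_1$, and hence $[\omega_1,\Lie_{X_\psi}\omega_2]=0$. The last identity is polynomial in the derivatives, so it holds everywhere.

Integrating by parts in $X_\psi(I_\Phi)$, we get
\[
S=-\big((bp+c\vp)\psi_v\big)^{\textstyle\cdot}-\vp'\,(\nu\psi+w\psi_v)^{\textstyle\cdot}.
\]
Thus $S_2=0$, and by \eqref{cons} $S_1=-\psi_{vv}(bp+c\vp)-(b+\nu+s)\psi_v\vp'$. Finally, $b+\nu+s=3s$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(i)]
Let $X$ be a cocycle. In the generic cases $\nu\neq0$ and $\vp'\wedge n\ne0$, so \eqref{E1} gives $\tau=q=0$. By \eqref{ode}, a function $\psi$ with $-3s\psi_v=l_3$ solves \eqref{cons}. Subtracting $X_\psi$ and a trivial field, we reach $q=l_3=0$ and $S_0\in W$. By Corollary \ref{steps}, $S=S_0$ and $(n\wedge S_0)_v=0$.

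Differentiating $n\wedge(n\wedge S_0)=0$ in $v$ now gives $\nu\,\vp'\wedge n\wedge S_0=0$. Hence $S_0=G\vp'+Rn$ for some functions $G,R$. The form $n\wedge\vp'$ is non zero and independent of $v$, so $G=G(u)$. By \eqref{trivial} and Lemma \ref{Xpsi}, what is left of $X$ is equivalent to $X_{\psi_0}$, where $\psi_0=-\nu^{-1}\int G\,du$. Thus $X$ is equivalent to $X_{\psi+\psi_0}$.

For uniqueness, suppose that $X_\psi$ is trivial. Then $l_3=0$, so $\psi_v=0$. The symbol $-\nu\psi_u\vp'$ must be a multiple of $n$, so $\psi_u=0$ as well.
\end{proof}

\begin{rmk}
We have $\chi_v=su\psi_v$, and $\chi_u=su\psi_u$ when $\psi_v=0$. Hence $\psi\mapsto\chi$ is a bijection of the solutions of \eqref{cons} modulo constants. The $\epsilon^2$-term produced by $X_\psi$ is $-\Lie_{\omega_1\delta K}\omega_2$, while the one produced by $\omega_1\delta H-\omega_2\delta K$ is $\Lie_{\omega_1\delta H}\omega_2$. The two families of pencils therefore coincide, under the change of parameter $\psi\mapsto-\chi$.
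\end{rmk}

\begin{rmk}
For T3 with $\eta^{22}=0$ we have $w=0$ and $n=-p$. The reduction to \eqref{normal} and Proposition \ref{system} only use $n\ne0$, so they still apply. Equation \eqref{E1} gives $\tau=0$. Equation \eqref{E4} reads $3\Lambda=l_3\vp'+(l_{3v}-l_1)p$, which forces $\Lambda=0$. The argument above for $S_0$ then gives the normal form $X=(0,G(u)_{xx})$. It depends on one function, in agreement with \cite[Appendix A]{DLS}.
\end{rmk}

\subsubsection{The cases N4 and N6 with $\kappa=-2$}

In both cases $w_v=2$, and \eqref{E1} holds automatically. We first check that the fields (ii) and (iii) with $F_1=F_3=0$ are cocycles.

\medskip\noindent
\emph{Case N4.} Here $s=1$, $\nu=2$, $n=w\vp'$, $w_u=-\mu$ and $\theta=-1/w$. Equation \eqref{E2} is $wq_v=-2q$, with general solution $q=-\theta F_2$. Put $\rho=\theta^{1/2}F_4$, so that $w\rho_v=-\rho$ and $\beta=\rho-(wq)_u$. By \eqref{symbol} the field (ii) has
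\[
S_2=q\vp',\qquad S_1=qm+l_3\vp',\qquad S_0=0,\qquad l_3=-\rho+(wq)_u-\mu q.
\]
All terms of \eqref{E3} and \eqref{E5} are multiples of $\vp'\wedge\vp'=0$. Equation \eqref{E4} is $wl_{3v}+l_3=wq_u$. It holds because $wl_{3v}=\rho+2\mu q$ and $(wq)_u=wq_u-\mu q$.

\medskip\noindent
\emph{Case N6, $\kappa=-2$.} Here $s=-1$, $\nu=0$, $\gamma=3\mu$, $n=w\vp'-2p$, $w_u=\mu$ and $\theta=1/w$. Equation \eqref{E2} is $q_v=-6\tau$, that is $wq_v=-6q$, with general solution $q=-\theta^3F_2$. Put $\rho=\theta^{3/2}F_4$ and $\sigma=q_u+\rho/w$. Then $\beta=\rho+(wq)_u=w\sigma+\mu q$. Since $w\rho_v=-3\rho$ and $(wq)_v=-4q$, we have
\begin{equation}\label{key}
\beta_v+3\sigma+q_u=0.
\end{equation}
The first component of (iii) is $-(qv_x)_x+(-2\tau z^2+2\sigma z+2\mu\beta/w)u_x^2$. By \eqref{symbol},
\[
S_2=\tau n,\qquad S_1=qm+\Lambda,\qquad \Lambda=-\sigma n-2\mu q\vp',\qquad n\wedge S_0=\mu\beta\,n\wedge\vp'.
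\]
In particular $l_1=2\sigma$, $l_3=-\beta-\mu q$ and $\Lambda^\flat=-\sigma_un-\mu(3\sigma+2q_u)\vp'$. The left hand sides of \eqref{E3}, \eqref{E4} and \eqref{E5} are respectively
\begin{align*}
&-2\mu(q_v+6\tau)\,n\wedge\vp',\\
&-(w\sigma_v+8\sigma+\beta_v+\mu q_v+2q_u)\,n=-2(\beta_v+3\sigma+q_u)\,n,\\
&2\mu(\beta_v+3\sigma+q_u)\,n\wedge\vp'.
\end{align*}
They vanish by \eqref{E2} and \eqref{key}.

\begin{proof}[Proof of Theorem \ref{main}(ii) and (iii)]
Let $X$ be a cocycle. Its coefficient $q$ solves \eqref{E2}, so it is removed by subtracting the cocycle above with a unique $F_2$. Then $l_3$ solves \eqref{ode}. The cocycle above with $F_2=0$ has $l_3=-\rho$, which is the general solution of \eqref{ode}. So $l_3$ is removed by a unique $F_4$.

By Corollary \ref{steps} we are left with $S=S_0$. Since $w\ne0$, modulo $m$ and $n$ we can write uniquely $S_0=Ap+B\vp$, with $A,B$ functions of $(u,v)$. This is the symbol of $(Au_x^2,Bu_x^2)$, and this field is a cocycle if and only if $(n\wedge S_0)_v=0$. Now
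\[
n\wedge S_0=\begin{cases}
wA\,\vp'\wedge p+wB\,\vp'\wedge\vp&\text{for N4},\\
wA\,\vp'\wedge p+B\,n\wedge\vp&\text{for N6, }\kappa=-2.
\end{cases}
\]
In each line the two wedge products are linearly independent and are annihilated by $\partial_v$. So the condition is that their coefficients depend only on $u$. This gives $(A,B)=(\theta F_1,\theta F_3)$ for N4 and $(A,B)=(\theta F_1,F_3)$ for $\kappa=-2$. These are the remaining terms of (ii) and (iii). By \eqref{trivial}, the function chosen at each step depends only on the class of $X$, which proves uniqueness.
\end{proof}

\end{document}
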